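\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\E}{\mathbb E}
\newcommand{\TT}{\mathbb T}
\newcommand{\ba}{\mathbf a}
\newcommand{\bA}{\mathbf A}
\newcommand{\bal}{\bm\alpha}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\poly}{\operatorname{poly}}

\title{Elementary Proofs of the Computational Thresholds for Balanced and Fixed-Slice Independent Sets}
\author{Claude}
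\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Narang, Perkins, Wang, and Wee proved that the balanced hard-core model on bipartite graphs of maximum degree $\Delta$ has its computational threshold at the tree uniqueness threshold $\lambda_c(\Delta)$. They also proved that fixed slices of density above $1/\Delta$ are hard when they are more balanced than the phases of the tree. We give short, self-contained proofs of both theorems in full.

Below the threshold, one application of the AM--GM inequality gives correlation decay for every tilt of the model. Polynomial interpolation from real tilts then gives the FPTAS, with no zero-free region and no local central limit theorem for the model. Above the threshold, one reduction proves both hardness statements. It matches a first moment bound with the Bethe lower bound, which we prove by a short induction. It uses no gadget theorem, second moment calculation, or small subgraph conditioning.
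\end{abstract}

\tableofcontents

\section{Introduction}

The hard-core model on a graph $G$ at fugacity $\lambda>0$ gives each independent set $I$ the weight $\lambda^{|I|}$. Its partition function $Z_G(\lambda)$ is the total weight, and normalizing the weights gives a probability measure on the family $\cI_G$ of independent sets.

We use the usual notions of approximation. An \emph{FPTAS} deterministically computes a quantity to relative error $\epsilon$, and an \emph{FPRAS} does so with probability at least $2/3$. An \emph{efficient sampling scheme} samples to total variation error $\epsilon$. Each must run in time polynomial in $|V(G)|$ and $1/\epsilon$. Fixed real parameters are understood to be available to the algorithms, that is, computable to accuracy $\delta$ in time $\poly(1/\delta)$.

On graphs of maximum degree $\Delta$, counting and sampling are tractable below
\[
\lambda_c=\lambda_c(\Delta)=\frac{(\Delta-1)^{\Delta-1}}{(\Delta-2)^\Delta}
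\]
by work of Weitz~\cite{Weitz}, and hard above it unless $\mathbf{NP}=\mathbf{RP}$~\cite{Sly,SlySun,GSV}. For bipartite graphs the complexity above $\lambda_c$ is open; this is the problem \#BIS~\cite{DGGJ}. Prompted by the slice-based sampler of Kocurek, Oveis Gharan, and Tjowasi~\cite{KOT}, Narang, Perkins, Wang, and Wee~\cite{NPWW} showed that a global constraint makes the bipartite problem $\mathbf{NP}$-hard. This paper gives simpler proofs of their two main theorems.

Let $\cG_{\Delta,\Delta}$ consist of the bipartite graphs $G=(L\sqcup R,E)$ that have equal sides and maximum degree at most $\Delta$. If $|L|=|R|=N$, put
\[
\cI_{\alpha_L,\alpha_R}(G)=\{I\in\cI_G:\ |I\cap L|=\lfloor\alpha_LN\rfloor,\ |I\cap R|=\lfloor\alpha_RN\rfloor\}.
\]
The problem $\mathrm{FixedSlice}(\alpha_L,\alpha_R)$ is to count this family or to sample from it uniformly. For $\lambda>\lambda_c$, let $\alpha_+(\lambda)>\alpha_-(\lambda)$ be the limiting occupation probabilities of the root of the $\Delta$-regular tree under the even and odd occupied boundary conditions. Their average $\alpha(\lambda)$ increases strictly from $1/\Delta$ to $1/2$, and $\lambda(\alpha)$ denotes the inverse function.

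\begin{theorem}[{\cite[Theorem 1.1]{NPWW}}]\label{thm:slice}
Let $\Delta\ge3$, and let $\alpha_L,\alpha_R\in(0,1)$ have average $\alpha\in(1/\Delta,1/2)$. Suppose that
\[
\frac{\alpha_-(\lambda(\alpha))}{\alpha_+(\lambda(\alpha))}<\frac{\alpha_L}{\alpha_R}<\frac{\alpha_+(\lambda(\alpha))}{\alpha_-(\lambda(\alpha))}.
\]
If $\mathrm{FixedSlice}(\alpha_L,\alpha_R)$ has an FPRAS or an efficient sampling scheme on $\cG_{\Delta,\Delta}$, then $\mathbf{NP}=\mathbf{RP}$.
\end{theorem}

The second theorem constrains only the \emph{balance} $B(I)=|I\cap L|-|I\cap R|$. Let $Z^{\rm bal}_G(\lambda)$ be the total weight of the independent sets with $B(I)=0$, and let $\mu^{\rm bal}_{G,\lambda}$ be the hard-core measure conditioned on this event.

\begin{theorem}[{\cite[Theorem 1.2]{NPWW}}]\label{thm:bal}
Let $\Delta\ge3$ and $\lambda>0$ be fixed, and consider inputs $G\in\cG_{\Delta,\Delta}$.
\begin{itemize}
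\item For $\lambda<\lambda_c(\Delta)$, the quantity $Z_G^{\rm bal}(\lambda)$ has an FPTAS and $\mu^{\rm bal}_{G,\lambda}$ has an efficient sampling scheme.
\item For $\lambda>\lambda_c(\Delta)$, an FPRAS for $Z_G^{\rm bal}(\lambda)$ or an efficient sampling scheme for $\mu^{\rm bal}_{G,\lambda}$ would imply $\mathbf{NP}=\mathbf{RP}$.
\end{itemize}
\end{theorem}

As in~\cite{NPWW}, the algorithms work whenever the ratio of the two sides is bounded. Beyond textbook facts, our proofs quote only the $\mathbf{NP}$-hardness of minimum bisection.

\subsection{Overview of the techniques}

Throughout the paper, $d=\Delta-1$.

\subsubsection{Algorithms below uniqueness}

We keep the outline of~\cite{NPWW}, which follows~\cite{DP,JPSS}. We change the fugacities on $L$ and $R$ to $\lambda e^t$ and $\lambda e^{-t}$, choose $t$ to center $B$, and then reject unbalanced samples or estimate $\Pr(B=0)$ by Fourier inversion. Each of the three technical steps has a shorter proof.

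\emph{Correlation decay.} One of the tilted fugacities may exceed $\lambda_c$. For this reason~\cite{NPWW} analyzes two levels of Weitz's recursion at once; see also~\cite{CLY} for models with two fugacities. We raise the occupation ratios to the power $\beta=(d-1)/(2d)$. A single level at fugacity $\lambda_v$ is then $(\lambda_v/\lambda_c)^\beta$-Lipschitz for \emph{every} $\lambda_v>0$, so the tilt cancels between consecutive levels. Power potentials of this kind go back to Li, Lu, and Yin~\cite{LLY}.

\emph{The probability of balance.} In~\cite{NPWW} this is estimated by a local central limit theorem, obtained from a zero-free region and a theorem of Michelen and Sahasrabudhe~\cite{MS}. Our contraction gives $\Var B=O(n)$ directly. This is enough, because $B$ is a shifted binomial once $I\cap R$ is known. The conditioning is a simple instance of the method of Dobrushin and Tirozzi~\cite{DT}.

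\emph{Deterministic counting.} In place of a complex version of the recursion, we recover the characteristic function of $B$ by Lagrange interpolation from logarithmically many real tilts.

\subsubsection{Hardness above uniqueness}

Using the phases of random bipartite graphs as binary labels is an idea of Dyer, Frieze, and Jerrum~\cite{DFJ} and Sly~\cite{Sly}. Using a global constraint to force a bisection, with isolated vertices to absorb fluctuations, comes from~\cite{CDKP,NPWW}. The proof in~\cite{NPWW} imports Sly's gadget with its second moment and small subgraph analysis~\cite{MWW,Sly,GSV}, and then derives moment estimates conditional on the terminals. Sly and Sun~\cite{SlySun} avoid the second moment through local weak convergence. Their estimates are qualitative, however, and exact bisection requires polynomial accuracy.

We never study the distribution of the terminals. We link random regular blocks according to the input graph and estimate the whole resulting graph. The first moment bounds the weight of every profile of block densities from above. The Bethe lower bound, with a small field favoring an optimal bisection, shows that one of these bounds is nearly attained.

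The Bethe lower bound is due to Ruozzi~\cite{Ruozzi}, with another proof by Weller and Jebara~\cite{WJ}. Galanis and \v Stefankovi\v c~\cite{GS} recently used it, with opposite fields on the two sides, in analyzing sampling on random regular bipartite graphs. We prove the case we need by adding one edge at a time, in the manner of the capacity arguments of Gurvits~\cite{Gurvits} and Straszak and Vishnoi~\cite{SV}.

\subsection{Scope and future directions}

We do not reprove the auxiliary zero-freeness and local limit results of~\cite{NPWW}. In particular, our bound on the acceptance probability is $\Omega(1/n)$, where theirs is $\Omega(1/\sqrt n)$. We also do not address the case $\lambda=\lambda_c$, or the less balanced slices of~\cite[Problem 1.3]{NPWW}.

\subsection{Organization}

Section~\ref{sec:sample} gives the sampler and Section~\ref{sec:count} the FPTAS. Section~\ref{sec:hard} gives the reduction and completes the proof of Theorem~\ref{thm:bal}. Section~\ref{sec:slice} deduces Theorem~\ref{thm:slice}.

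\section{Sampling when \texorpdfstring{$\lambda<\lambda_c(\Delta)$}{lambda is below the threshold}}\label{sec:sample}

In this section and the next, fix $\Delta\ge3$, $\lambda<\lambda_c$, and $\gamma\ge1$. The input $G$ is a bipartite graph on $n$ vertices with maximum degree at most $\Delta$ and $1/\gamma\le|L|/|R|\le\gamma$. Constants depend only on $\Delta,\lambda,\gamma$.

\begin{proposition}\label{prop:sample}
On these inputs, $\mu^{\rm bal}_{G,\lambda}$ has an efficient sampling scheme.
\end{proposition}

\subsection{Preliminaries}

We write $S$ for entropy and $\KL$ for relative entropy, with natural logarithms. The following estimates are standard.

\begin{fact}\label{fact:types}
Let $\nu$ be a possible empirical distribution of $U\ge1$ draws from a finite set. At most $e^{US(\nu)}$ sequences have empirical distribution $\nu$, and for a two-element set at least $e^{US(\nu)}/(U+1)$ do. Hence independent draws from $\pi$ produce $\nu$ with probability at most $e^{-U\KL(\nu\|\pi)}$. Also, since $\KL\le\chi^2$,
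\begin{equation}\label{eq:binom}
\Pr(\mathrm{Bin}(U,p)=j)\ge\frac1{U+1}\exp\Big(-\frac{(j-Up)^2}{Up(1-p)}\Big)\qquad(0\le j\le U).
\end{equation}
\end{fact}

Let $\mu_t$ be the hard-core measure with fugacity $\lambda_v=\lambda e^t$ on $L$ and $\lambda_v=\lambda e^{-t}$ on $R$. Let $Z(t)$ be its partition function and $m(t)$ the mean of $B$. Then $m=(\log Z)'$ and $m'(t)=\Var_{\mu_t}B$. For every $t$,
\begin{equation}\label{eq:tilt}
\mu_t(\,\cdot\mid B=0)=\mu^{\rm bal}_{G,\lambda},\qquad Z_G^{\rm bal}(\lambda)=Z(t)\,\mu_t(B=0).
\end{equation}

For an induced subgraph $G'$ and a vertex $v$ of $G'$, let $r_{G',v}=\lambda_vZ_{G'-N[v]}/Z_{G'-v}$ be the odds that $v$ is occupied. Thus $Z_{G'}=(1+r_{G',v})Z_{G'-v}$. Deleting the neighbors $u_1,\dots,u_j$ of $v$ one at a time gives Weitz's recursion
\begin{equation}\label{eq:rec}
r_{G',v}=\lambda_v\prod_{i=1}^j\frac1{1+r_{G'_i,u_i}},\qquad G'_i=G'-\{v,u_1,\dots,u_{i-1}\}.
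\end{equation}
Unfolding it produces a finite tree whose levels alternate between $L$ and $R$. Every node other than the root has at most $d$ children.

By~\eqref{eq:rec}, for $v\in L$ we have $\lambda e^t(1+\lambda e^{-t})^{-\Delta}\le r_{G,v}\le\lambda e^t$, and symmetrically on $R$. So as $t\to\infty$ the marginals tend to $1$ on $L$ and to $0$ on $R$, uniformly in $G$, and the reverse holds as $t\to-\infty$. Hence there is a constant $t_0$ with $m(-t_0)<0<m(t_0)$.

\subsection{Marginal occupation probabilities}

Put $\beta=(d-1)/(2d)$. In the coordinate $z=r^\beta$, the recursion reads
\begin{equation}\label{eq:g}
z_v=\lambda_v^\beta\,g(z_1,\dots,z_j),\qquad g(z_1,\dots,z_j)=\prod_{i=1}^j(1+z_i^{1/\beta})^{-\beta}.
\end{equation}
The function $g$ does not involve the fugacity.

\begin{lemma}\label{lem:contract}
If $j\le d$, then $\sum_i|\partial_ig|\le\lambda_c^{-\beta}$ on $[0,\infty)^j$.
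\end{lemma}

\begin{proof}
Pad with zeros so that $j=d$. Let $p_i=z_i^{1/\beta}/(1+z_i^{1/\beta})$, and let $p$ be the average of the $p_i$. Differentiating gives
\[
\sum_i|\partial_ig|=\prod_i(1-p_i)^\beta\cdot\sum_ip_i^{1-\beta}(1-p_i)^\beta .
\]
The product is at most $(1-p)^{d\beta}$ by AM--GM, and the sum is at most $dp^{1-\beta}(1-p)^\beta$ by H\"older's inequality. Together these give the bound
\[
d\,\big[p(1-p)^{d-1}\big]^{(d+1)/(2d)}.
\]
This is largest at $p=1/d$, where it equals $\big((d-1)^{d+1}/d^d\big)^\beta=\lambda_c^{-\beta}$.
\end{proof}

\begin{lemma}\label{lem:oracle}
Uniformly for $|t|\le t_0+1$, we have $m'(t)=O(n)$. For such $t$ there are an FPTAS for $Z(t)$ and an efficient sampling scheme for $\mu_t$. Moreover, one can deterministically find in polynomial time a tilt $t\in[-t_0,t_0]$ with $m(t)=O(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:contract}, the step~\eqref{eq:g} at a non-root node is $(\lambda_v/\lambda_c)^\beta$-Lipschitz in the maximum norm. At the root the constant is at most $\Delta\lambda_v^\beta$. The fugacities on consecutive levels have product $\lambda^2$. So the first $\ell$ levels together have Lipschitz constant $O((\lambda/\lambda_c)^{\beta\ell})$. Also $0\le z_v\le\lambda_v^\beta=O(1)$ at every node.

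Replacing the values at depth $\ell=O(\log(2/\delta))$ by zero therefore computes any $r_{G',v}$ to additive error $\delta$ in time $\poly(n,1/\delta)$. Counting and sampling follow as in~\cite{Weitz}. Deleting the vertices in turn writes $Z(t)$ as a product of $n$ factors $1+r_{G',v}$, which gives the FPTAS. To sample, take a remaining vertex $v$ and occupy it with the estimated probability $r_{G',v}/(1+r_{G',v})$. Delete $N[v]$ if it is occupied and $v$ otherwise, and repeat. The total variation error is at most $n\delta$.

Differentiating~\eqref{eq:g} in $t$ gives $z_v'=\pm\beta z_v+\lambda_v^\beta\sum_i(\partial_ig)\,z_i'$. Unrolling this identity bounds the derivative at the root by $\sum_{\ell\ge0}O((\lambda/\lambda_c)^{\beta\ell})=O(1)$. Each marginal is a Lipschitz function of its root value, so $m'(t)=O(n)$.

Finally, $m$ has a zero in $[-t_0,t_0]$. Sum the estimated marginals, with signs, to compute $m$ to within $1$ on a grid of spacing at most $1/n$ in this interval. Return the point whose estimate is smallest in absolute value.
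\end{proof}

From now on $t$ is the tilt found in Lemma~\ref{lem:oracle}.

\subsection{Acceptance probability estimate}

\begin{lemma}\label{lem:accept}
There is a constant $c>0$ such that $\mu_t(B=0)\ge c/n$, and $|\E_{\mu_t}e^{i\theta B}|\le e^{-cn\theta^2}$ for $|\theta|\le\pi$.
\end{lemma}

\begin{proof}
Let $U$ count the vertices of $L$ with no neighbor in $I$, and put $p=\lambda e^t/(1+\lambda e^t)$. Given $I\cap R$, the balance has the law of $\mathrm{Bin}(U,p)-|I\cap R|$.

Greedily choose at least $|L|/\Delta^2$ vertices of $L$ with disjoint neighborhoods. Given $I\cap L$, the vertices of $R$ are independent, and each is vacant with probability at least $1/(1+\lambda e^{-t})$. So $U$ stochastically dominates a binomial variable with $\Omega(n)$ trials and constant success probability. Since $|1-p+pe^{i\theta}|\le1-c'\theta^2$ for $|\theta|\le\pi$ and a constant $c'>0$,
\[
|\E e^{i\theta B}|\le\E(1-c'\theta^2)^U\le e^{-cn\theta^2}.
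\]

The conditional mean $X=Up-|I\cap R|$ satisfies $\E X^2\le\E B^2=m'(t)+m(t)^2=O(n)$. For large $n$, then, with probability at least $1/2$ we have both $U=\Omega(n)$ and $|X|=O(\sqrt n)$. On this event,~\eqref{eq:binom} with $j=Up-X$ shows that $B=0$ has conditional probability $\Omega(1/n)$. For bounded $n$, the empty set already has constant probability.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sample}]
Draw $j=\lceil(n/c)\log(2/\epsilon)\rceil$ samples from $\mu_t$, each to total variation error $\epsilon/(2j)$. Output the first balanced sample, or $\varnothing$ if there is none. With exact samples, failure has probability at most $\epsilon/2$ by Lemma~\ref{lem:accept}, and a successful output has law $\mu^{\rm bal}_{G,\lambda}$ by~\eqref{eq:tilt}. The inexact samples add an error of at most $\epsilon/2$.
\end{proof}

\section{FPTAS for the balanced partition function}\label{sec:count}

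\begin{proposition}\label{prop:count}
On the inputs of Section~\ref{sec:sample}, $Z_G^{\rm bal}(\lambda)$ has an FPTAS.
\end{proposition}

The function $\varphi(w)=\E_{\mu_t}e^{wB}$ equals $Z(t+w)/Z(t)$, so we can approximate it for real $w\in[-1,1]$. Fourier inversion requires its values at small imaginary $w$. The next lemma passes from the former to the latter.

\subsection{Interpolation from real tilts}

\begin{lemma}\label{lem:interp}
Let $\varphi$ be entire, with $|\varphi|\le A$ on the disk $|w|\le24\rho$. Let $P$ be a polynomial of degree at most $\ell$, where $\ell\ge1$, that is within $\eta$ of $\varphi$ at the nodes $j\rho/\ell$, $0\le j\le\ell$. Then
\[
|P(w)-\varphi(w)|\le11^\ell\eta+2^{-\ell}A\qquad\text{for all complex }|w|\le\rho.
\]
\end{lemma}

\begin{proof}
On $|w|\le\rho$, the absolute values of the Lagrange basis polynomials sum to at most
\[
\sum_{j=0}^\ell\frac{(2\rho)^\ell}{(\rho/\ell)^\ell\,j!\,(\ell-j)!}=\frac{(4\ell)^\ell}{\ell!}\le(4e)^\ell\le11^\ell.
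\]
Let $T$ be the Taylor polynomial of $\varphi$ at $0$ of degree $\ell$. Cauchy's estimates give $|\varphi-T|\le\xi:=24^{-\ell}A/23$ on the same disk. Thus $|P-T|\le\eta+\xi$ at the nodes, and $|P-\varphi|\le11^\ell(\eta+\xi)+\xi$ on the disk.
\end{proof}

\subsection{Assembling the FPTAS}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
By~\eqref{eq:tilt} and Lemmas~\ref{lem:oracle} and~\ref{lem:accept}, it suffices to compute $\mu_t(B=0)$ to additive error $\delta=c\epsilon/(4n)$. Put $K=\log(2/\delta)$, so that $e^{O(K)}=\poly(n,1/\epsilon)$, and put $\rho=\sqrt{K/(cn)}$. If $24\rho>1$, then $n=O(K)$ and we can enumerate all independent sets. So assume $24\rho\le1$.

Since $|B|\le n$,
\[
\mu_t(B=0)=\frac1{2n+1}\sum_{j=-n}^n\varphi(i\theta_j),\qquad\theta_j=\frac{2\pi j}{2n+1}.
\]
A term with $|\theta_j|>\rho$ has modulus at most $e^{-K}\le\delta$ by Lemma~\ref{lem:accept}, and we replace it by zero.

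For the other terms, recall that $(\log Z)'(t)=O(1)$ and that $(\log Z)''=O(n)$ on $[t-1,t+1]$. Hence, for $|w|\le24\rho$,
\[
|\varphi(w)|\le\varphi(\operatorname{Re}w)\le\exp\big(O(\rho+n\rho^2)\big)\le A,\qquad\text{where }A=e^{O(K)}.
\]
Choose $\ell=O(K)$ with $2^{-\ell}A\le\delta/2$, and put $\eta=11^{-\ell}\delta/2$. To compute $\varphi$ within $\eta$ at the real nodes, we need $Z$ to relative error $\Theta(\eta/A)=e^{-O(K)}$. Lemma~\ref{lem:oracle} provides this in polynomial time. By Lemma~\ref{lem:interp}, the interpolating polynomial gives every remaining term to within $\delta$. We output the real part of the resulting average.
\end{proof}

\section{Hardness when \texorpdfstring{$\lambda>\lambda_c(\Delta)$}{lambda is above the threshold}}\label{sec:hard}

Fix $\Delta\ge3$ and $\lambda>\lambda_c$. Put
\[
\bal^+=(\alpha_+,\alpha_-),\qquad\bal^-=(\alpha_-,\alpha_+),\qquad p=\frac\lambda{1+\lambda}.
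\]
We reduce from the following problem.

\begin{fact}[\cite{GJS}]
Given a graph $H$ with an even number of vertices, it is $\mathbf{NP}$-hard to compute the least number $b_H$ of edges crossing a partition of $V(H)$ into equal halves.
\end{fact}

One statement covers both constraints.

\begin{theorem}\label{thm:red}
Fix $w_+,w_-,w_0>0$ with sum $1$, and let
\[
(\alpha_L,\alpha_R)=w_+\bal^++w_-\bal^-+w_0(p,p).
\]
For each $G\in\cG_{\Delta,\Delta}$ with sides of size $N$, let $\cC(G)$ be a family such that
\[
\cI_{\alpha_L,\alpha_R}(G)\subseteq\cC(G)\subseteq\{I\in\cI_G:B(I)=\lfloor\alpha_LN\rfloor-\lfloor\alpha_RN\rfloor\}.
\]
Suppose that a randomized polynomial-time algorithm does one of the following:
\begin{itemize}
\item it estimates $\sum_{I\in\cC(G)}\lambda^{|I|}$ within a factor $\exp(N^{1/9})$, with probability at least $2/3$;
\item it samples the hard-core measure conditioned on $\cC(G)$, to total variation error $1/10$.
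\end{itemize}
Then $\mathbf{NP}=\mathbf{RP}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:bal}]
The first part follows from Propositions~\ref{prop:sample} and~\ref{prop:count}. For the second, take $w_+=w_-=w_0=1/3$, so that $\alpha_L=\alpha_R$, and let $\cC(G)$ be the family of balanced independent sets.
\end{proof}

\subsection{The two phases}

Let $f(x)=\lambda(1+x)^{-d}$. The tree recursion, started from the two extreme boundary conditions, converges monotonically to the largest and smallest fixed points $x_+$ and $x_-$ of $f\circ f$. These satisfy $x_\pm=f(x_\mp)$. The root of the $\Delta$-regular tree has one more child, so its odds are $x_\pm/(1+x_\mp)$. Hence
\[
\alpha_\pm=\frac{x_\pm}{\Lambda},\qquad\text{where }\Lambda=1+x_++x_-.
\]
Put $q_\pm=x_\pm/(1+x_\pm)$.

Write $S(a)$ and $S(a,b)$ for the entropies of $(a,1-a)$ and $(a,b,1-a-b)$. On the triangle $\TT=\{(a,b):a,b\ge0,\ a+b\le1\}$, define
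\[
\Phi(a,b)=(a+b)\log\lambda+\Delta S(a,b)-dS(a)-dS(b),\qquad\Phi_*=\max_\TT\Phi.
\]
This is the first moment exponent for random regular bipartite graphs. Its maxima are known~\cite{DFJ,MWW}; we include a proof.

\begin{lemma}\label{lem:phases}
The only maximizers of $\Phi$ are $\bal^+$ and $\bal^-$, and its Hessian is negative definite at both. Moreover $x_+>x_-$, both depend continuously on $\lambda$, and $d^2q_+q_-<1$.
\end{lemma}

\begin{proof}
We have
\[
\partial_a\Phi=\log\frac{\lambda(1-a-b)^\Delta}{a(1-a)^d}.
\]
For fixed $b<1$, this tends to $+\infty$ as $a\downarrow0$ and to $-\infty$ as $a\uparrow1-b$. Together with the symmetric statement, this shows that every maximizer is interior.

Put $x=a/(1-a-b)$ and $y=b/(1-a-b)$. The critical point equations become $x=f(y)$ and $y=f(x)$. With $q=x/(1+x)$ and $q'=y/(1+y)$, the Hessian is $-(1+x+y)$ times the matrix
\[
\begin{pmatrix}1/q+dq'&\Delta\\ \Delta&1/q'+dq\end{pmatrix},\qquad\text{whose determinant is}\quad\frac{(1-qq')(1-d^2qq')}{qq'}.
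\]

If $x=y$, then $x$ is the unique fixed point $\hat x$ of $f$. Since $\hat x(1+\hat x)^d=\lambda>\lambda_c$, we have $\hat x>1/(d-1)$. So $q>1/d$, and this critical point is a saddle.

If $x>y$, put $u=(1+x)/(1+y)>1$. The equations give $x=u^dy$, and solving for $x$ and $y$ yields
\[
\frac1{q'}=\sum_{j=0}^{d-1}u^j,\qquad\frac1q=\sum_{j=0}^{d-1}u^{-j}.
\]
So $d^2qq'<1$ by Cauchy--Schwarz, and the Hessian is negative definite. Also $(f\circ f)'(x)=d^2qq'$. Thus $f(f(x))-x$ has negative derivative at each of its zeros in $(\hat x,\infty)$, so it has at most one zero there. It has one, because $\Phi$ is symmetric and attains its maximum. This zero is $x_+$, and it is continuous in $\lambda$ by the implicit function theorem.
\end{proof}

For $x,y>0$, let $K_{x,y}(a,b)$ be the relative entropy of $(a,b,1-a-b)$ with respect to $(x,y,1)/(1+x+y)$. The latter is the hard-core measure on a single edge with fugacities $x$ and $y$. By definition,
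\begin{equation}\label{eq:edge}
S(a,b)+a\log x+b\log y=\log(1+x+y)-K_{x,y}(a,b).
\end{equation}
Abbreviate $K^\pm=K_{x_\pm,x_\mp}$. This function and its gradient vanish at $\bal^\pm$.

\begin{corollary}\label{cor:quad}
There are $c,C>0$ such that, for each sign $\varsigma$ and all $\ba=(a,b)$ and $\ba'$ in $\TT$ with $\varsigma(a-b)\ge0$,
\[
\Phi(\ba)+K^\varsigma(\ba)-K^\varsigma(\ba')\le\Phi_*-c|\ba-\bal^\varsigma|^2+C|\ba-\ba'|^2.
\]
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:phases} and compactness, $\Phi(\ba)\le\Phi_*-2c|\ba-\bal^\varsigma|^2$ for some $c>0$. It remains to bound $K^\varsigma(\ba)-K^\varsigma(\ba')$ by $c|\ba-\bal^\varsigma|^2+C|\ba-\ba'|^2$. Since $K^\varsigma$ is bounded and $C$ may be large, we may assume that $|\ba-\ba'|$ is below any given constant. For $\ba$ in a small ball around $\bal^\varsigma$, the difference is $O\big(|\ba-\ba'|(|\ba-\bal^\varsigma|+|\ba-\ba'|)\big)$, and AM--GM applies. For $\ba$ outside this ball, uniform continuity suffices.
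\end{proof}

\subsection{The Bethe lower bound}

\begin{lemma}\label{lem:bethe}
Let $F$ be a bipartite multigraph with positive fugacities $\lambda_v$. Let $\tau_v\in(0,1)$ satisfy $\tau_u+\tau_v<1$ on every edge. Then
\[
\log Z_F\ge\sum_v\big[\tau_v\log\lambda_v+S(\tau_v)\big]+\sum_{uv\in E(F)}\big[S(\tau_u,\tau_v)-S(\tau_u)-S(\tau_v)\big].
\]
\end{lemma}

\begin{proof}
We induct on the number of edges, for all fugacities at once. With no edges, the claim is the weighted AM--GM inequality $1+\lambda_v\ge\lambda_v^{\tau_v}e^{S(\tau_v)}$.

Otherwise let $F=F'+uv$. Fix the fugacities of the other vertices and write
\[
Z_{F'}=c_{00}+c_{10}\lambda_u+c_{01}\lambda_v+c_{11}\lambda_u\lambda_v,\qquad Z_F=c_{00}+c_{10}\lambda_u+c_{01}\lambda_v.
\]
We first check the standard correlation inequality $c_{00}c_{11}\le c_{10}c_{01}$. Let $I,J$ be independent in $F'$, with $u,v\in I$ and $u,v\notin J$. Along a path in $F'[I\triangle J]$, the vertices alternate between $I$ and $J$ and also between the two sides. So the component of $u$ does not contain $v$. Exchanging $I$ and $J$ on this component is a weight-preserving injection into the pairs counted by $c_{01}c_{10}$.

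Now put $a=\tau_u$, $b=\tau_v$, and $Q=c_{00}^{1-a-b}c_{10}^ac_{01}^b$. Weighted AM--GM gives
\[
\frac{Z_F}{\lambda_u^a\lambda_v^b}\ge Qe^{S(a,b)}.
\]
In $F'$, change the fugacities at $u$ and $v$ to $x=\frac{c_{00}a}{c_{10}(1-a)}$ and $y=\frac{c_{00}b}{c_{01}(1-b)}$. The correlation inequality gives
\[
\frac{Z_{F'}(x,y)}{x^ay^b}\le\frac{c_{00}(1+c_{10}x/c_{00})(1+c_{01}y/c_{00})}{x^ay^b}=Qe^{S(a)+S(b)}.
\]
Eliminate $Q$ between the two displays and apply the induction hypothesis to $Z_{F'}(x,y)$.
\end{proof}

\subsection{The graph and its properties}

Let $H$ have $h$ vertices, where $h$ is even and large, and set
\[
k=h^2,\qquad n=h^{15}.
\]
Constants may now depend on $\Delta$, $\lambda$, and the weights $w_\pm,w_0$.

We use blocks $L_i\sqcup R_i$ with $|L_i|=|R_i|=n_i$, indexed by $V(H)\cup\{\oplus,\ominus\}$. Let $n_i=n$ for $i\in V(H)$. The two extra blocks and $s$ pairs of isolated vertices serve to adjust the densities. For a constant $C_0$, choose integers
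\[
n_\oplus=(w_+C_0-\tfrac12)hn+O(1),\qquad n_\ominus=(w_-C_0-\tfrac12)hn+O(1),\qquad s=w_0C_0hn+O(1),
\]
with $n_\oplus=n_\ominus$ if $w_+=w_-$. Take $C_0$ so large that
\begin{equation}\label{eq:sizes}
n_\oplus,n_\ominus\ge hn,\qquad\text{and}\qquad n_\oplus=n_\ominus\ \text{ or }\ |n_\oplus-n_\ominus|\ge hn.
\end{equation}
Put $M=\sum_in_i$ and $N=M+s$. Each of $M,s,N$ is $\Theta(h^{16})$.

We build a $\Delta$-regular bipartite multigraph $F$ as follows.
\begin{itemize}
\item Start with a fixed perfect matching $\cM_0$ that matches each $L_i$ to $R_i$.
\item For each edge $ij$ of $H$, take $k$ edges of $\cM_0$ in block $i$ and $k$ in block $j$, none used before. Pair them up and exchange the right endpoints in each pair. Call the $2k$ new edges \emph{links}, and call the resulting perfect matching $\cM$.
\item Add $d$ independent uniformly random perfect matchings between $L_i$ and $R_i$ in every block.
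\end{itemize}
The instance $G\in\cG_{\Delta,\Delta}$ is $F$ with parallel edges merged and with $s$ isolated vertices added on each side.

A \emph{phase vector} $Y$ assigns a sign to each block. Let $\cut(Y)$ count the edges of $H$ whose ends have different signs. Given $Y$, put $x_v=x_{Y_i}$ for $v\in L_i$ and $x_v=x_{-Y_i}$ for $v\in R_i$. Every edge of $F$ then joins an $x_+$ to an $x_-$, except for the links of cut edges, which we call \emph{frustrated}. A cut edge has $k$ links of type $(x_+,x_+)$ and $k$ of type $(x_-,x_-)$. Therefore
\begin{equation}\label{eq:cut}
\sum_{uv\in\cM}\log(1+x_u+x_v)=M\log\Lambda-\kappa k\cut(Y),\qquad\kappa:=\log\frac{\Lambda^2}{(1+2x_+)(1+2x_-)}.
\end{equation}
Here $\kappa>0$, because the numerator exceeds the denominator by $(x_+-x_-)^2$.

The \emph{profile} of an independent set $I$ of $F$ is $\bA=(\ba_i)_i$, where
\[
\ba_i=(a_i,b_i)=\big(|I\cap L_i|,|I\cap R_i|\big)/n_i\in\TT.
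\]
There are $e^{O(h\log h)}$ profiles. Let $Z_F(\bA)$ be the total weight, at fugacity $\lambda$, of the independent sets with profile $\bA$. The phase vector $Y=Y(\bA)$ has $Y_i=+$ if $a_i\ge b_i$ and $Y_i=-$ otherwise. Put $D=D(\bA)=\sum_in_i|\ba_i-\bal^{Y_i}|^2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\sum_in_i\|\ba_i-\bal^{Y_i}\|_1\le\sqrt{2MD}.
\end{equation}

\begin{lemma}\label{lem:upper}
With probability $1-o(1)$, every profile satisfies
\[
\log Z_F(\bA)\le M\Phi_*-\kappa k\cut(Y)-cD+O(h\log h).
\]
\end{lemma}

\begin{proof}
By Markov's inequality and a union bound, it suffices to prove the bound for $\log\E Z_F(\bA)$. Let $I$ have profile $\bA$ and be independent in $\cM$. One random matching in block $i$ has no edge inside $I$ with probability
\[
\binom{n_i-a_in_i}{b_in_i}\Big/\binom{n_i}{b_in_i}\le(n_i+1)^2\,e^{n_i[S(\ba_i)-S(a_i)-S(b_i)]},
\]
by Fact~\ref{fact:types}. So, up to a factor $e^{O(h\log h)}$, the expected weight of $I$ is at most
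\[
\exp\Big(\sum_in_i\big[\Phi(\ba_i)-S(\ba_i)\big]\Big)=\Lambda^{-M}\exp\Big(\sum_in_i\big[\Phi(\ba_i)+K^{Y_i}(\ba_i)\big]\Big)\prod_{v\in I}x_v,
\]
where we used~\eqref{eq:edge}. By~\eqref{eq:cut}, the sum of $\prod_{v\in I}x_v$ over all such $I$ is $\Lambda^Me^{-\kappa k\cut(Y)}P(\bA)$. Here $P(\bA)$ is the probability of the profile $\bA$ in the hard-core model on $\cM$ with fugacities $x_v$.

Couple this model with the one on $\cM_0$ so that they agree on all common edges. The two samples then differ on at most $kh$ vertices of each $L_i$ and each $R_i$. On $\cM_0$, the edges of block $i$ are independent and identically distributed. So Fact~\ref{fact:types} gives
\[
P(\bA)\le\sum_{\bA'}\exp\Big(-\sum_in_iK^{Y_i}(\ba_i')\Big),
\]
where $\bA'$ ranges over the profiles with $n_i\|\ba_i-\ba'_i\|_\infty\le kh$ for all $i$. For these profiles, $\sum_in_i|\ba_i-\ba_i'|^2=O(k^2h^3/n)=o(1)$. Applying Corollary~\ref{cor:quad} in each block finishes the proof.
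\end{proof}

Fix a phase vector $Y^*$ that is a minimum bisection on $V(H)$ and has $Y^*_\oplus=+$ and $Y^*_\ominus=-$. It is used only in the analysis.

\begin{lemma}\label{lem:lower}
With probability $1-o(1)$, some profile satisfies $Y(\bA)=Y^*$, $D(\bA)=O(h\log h)$, and
\[
\log Z_F(\bA)\ge M\Phi_*-\kappa kb_H-O(h\log h).
\]
\end{lemma}

\begin{proof}
Define $x_v$ from $Y^*$, and put $\alpha_v=x_v/\Lambda$ and $q_v=x_v/(1+x_v)$. We apply Lemma~\ref{lem:bethe} with $\tau_v=\alpha_v$, corrected near the frustrated links.

\emph{Choosing $\tau$.} Let $\ell$ be least with $d^\ell\ge h^3$. From the $O(h^4)$ endpoints of all links, explore to depth $\ell+1$ along edges that are not links. This reveals $O(h^7)$ edges. Each new random edge lands on a vertex already reached, or on the $\cM$-partner of one, with conditional probability $O(h^7/n)$. So with probability $1-O(h^{14}/n)=1-o(1)$ this never happens, and the exploration consists of disjoint $d$-ary trees. Assume this event and that of Lemma~\ref{lem:upper}.

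At each endpoint $v$ of a frustrated link, put $\tau_v=x_v/(1+2x_v)$. In its tree, down to depth $\ell$, put $\tau_w=(1-\tau_v)q_w$ whenever $w$ is a child of $v$. Everywhere else put $\tau_v=\alpha_v$.

On tree edges we also have $\alpha_w=(1-\alpha_v)q_w$, so $|\tau_w-\alpha_w|=q_w|\tau_v-\alpha_v|$. The values $q_+$ and $q_-$ alternate along a path, and $q_+q_-<d^{-2}$. Hence $|\tau_v-\alpha_v|=O(d^{-\ell})$ at depth $\ell$. It follows that $\tau_u+\tau_v<1$ on every edge.

\emph{Evaluating the bound.} At uniform fugacity $\lambda$, the right side of Lemma~\ref{lem:bethe} is
\[
\mathcal B=\sum_v\big[\tau_v\log\lambda-dS(\tau_v)\big]+\sum_{uv}S(\tau_u,\tau_v).
\]
Let $K_v$ be the relative entropy of $\mathrm{Bernoulli}(\tau_v)$ with respect to $\mathrm{Bernoulli}(\alpha_v)$, and let $K_{uv}=K_{x_u,x_v}(\tau_u,\tau_v)$. The equations $x_\pm=f(x_\mp)$ say that $\lambda=x_v(\Lambda(1-\alpha_v))^d$, which gives
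\[
\tau_v\log\lambda-dS(\tau_v)=\Delta\tau_v\log x_v+d\log(1-\alpha_v)+dK_v.
\]
This identity and~\eqref{eq:edge}, evaluated at $\bal^+$, show that $\Phi_*=\Delta\log\Lambda+d\log[(1-\alpha_+)(1-\alpha_-)]$. Summing the same two identities over the vertices and edges of $F$, the terms $\tau_v\log x_v$ cancel. By~\eqref{eq:cut} we are left with
\[
\mathcal B=M\Phi_*-\kappa kb_H+d\sum_vK_v-\sum_{uv}K_{uv}.
\]

We have $K_{uv}=0$ on the frustrated links, and on every edge with no corrected endpoint. Let $w$ be a child of a corrected vertex $v$ of depth less than $\ell$. Under both laws compared in $K_{vw}$, the vertex $w$ is occupied with probability $q_w$ given that $v$ is vacant. So $K_{vw}=K_v$ by the chain rule, and the $d$ children of $v$ cancel the term $dK_v$. The only edges left are the $O(h^4d^\ell)$ edges from depth $\ell$ to depth $\ell+1$. Each has $K_{vw}=O(d^{-2\ell})$, since $K^\pm$ vanishes to second order at $\bal^\pm$. As $K_v\ge0$, we conclude that
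\begin{equation}\label{eq:B}
\mathcal B\ge M\Phi_*-\kappa kb_H-O(h).
\end{equation}

\emph{Selecting the phases.} Put $\eta=M^{-1/2}$. Apply Lemma~\ref{lem:bethe} with fugacity $\lambda e^\eta$ where $x_v=x_+$ and $\lambda e^{-\eta}$ where $x_v=x_-$. Only $O(h^7)$ vertices are corrected, so the change of fugacities increases the lower bound by $\eta M(\alpha_+-\alpha_-)+o(1)$. Decompose the tilted partition function by profile and take the largest term. By~\eqref{eq:B}, some $\bA$ satisfies
\begin{equation}\label{eq:T}
\log Z_F(\bA)+T\ge M\Phi_*-\kappa kb_H-O(h\log h),
\end{equation}
where $T=\eta\sum_in_i\big[Y_i^*(a_i-b_i)-(\alpha_+-\alpha_-)\big]$.

Let $n'$ be the sum of $n_i$ over the blocks with $Y_i\ne Y_i^*$. By~\eqref{eq:cs}, we have $T\le\sqrt{2D}-2(\alpha_+-\alpha_-)\eta n'$. Comparing~\eqref{eq:T} with Lemma~\ref{lem:upper} gives
\[
cD-\sqrt{2D}+2(\alpha_+-\alpha_-)\eta n'\le\kappa k\big(b_H-\cut(Y)\big)+O(h\log h).
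\]
The right side is at most $O(h^4)$, while $cD-\sqrt{2D}$ is bounded below and $\eta n=\Theta(h^7)$. Therefore $n'=0$, that is, $Y=Y^*$. The same inequality now gives $D=O(h\log h)$. Finally $T\le\sqrt{2D}$, so~\eqref{eq:T} gives the stated bound on $Z_F(\bA)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:red}}

\begin{proof}
Assume the events of Lemmas~\ref{lem:upper} and~\ref{lem:lower}, and put $W=M\Phi_*+2s\log(1+\lambda)$. The isolated vertices have total weight $(1+\lambda)^{2s}$. After normalization, their occupation numbers on the two sides are independent $\mathrm{Bin}(s,p)$ variables. The block sizes were chosen so that
\begin{equation}\label{eq:center}
\big(\lfloor\alpha_LN\rfloor,\lfloor\alpha_RN\rfloor\big)=\sum_in_i\bal^{Y^*_i}+s(p,p)+O(1).
\end{equation}

\emph{Lower bound.} Take the profile from Lemma~\ref{lem:lower}. By~\eqref{eq:cs} and~\eqref{eq:center}, the number of isolated vertices needed on each side to complete it to the slice is $sp+O(\sqrt{Mh\log h})$. This lies in $[0,s]$, and by~\eqref{eq:binom} it has probability at least $e^{-O(h\log h)}$. So the weight of $\cC(G)$ is at least
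\begin{equation}\label{eq:low}
\exp\big(W-\kappa kb_H-O(h\log h)\big).
\end{equation}

\emph{Upper bound.} For any $j$, Lemma~\ref{lem:upper} bounds the total weight of the sets with $\cut(Y)\ge j$ by
\begin{equation}\label{eq:up}
\exp\big(W-\kappa kj+O(h\log h)\big).
\end{equation}
Next consider the sets in $\cC(G)$ whose phases do not bisect $V(H)$. For these, the sum $\sum_{i\in V(H)}n_iY_i$ has absolute value between $2n$ and $hn$. By~\eqref{eq:sizes}, the contribution $n_\oplus Y_\oplus+n_\ominus Y_\ominus$ either equals $n_\oplus-n_\ominus$ or differs from it by at least $2hn$. In both cases,
\[
\Big|\sum_in_iY_i-\sum_in_iY_i^*\Big|\ge2n.
\]
Let $B_{\rm iso}$ be the balance of the isolated vertices. The constraint on $B$, together with~\eqref{eq:cs} and~\eqref{eq:center}, forces
\[
\sqrt{2MD}+|B_{\rm iso}|\ge2(\alpha_+-\alpha_-)n-O(1).
\]
So either $D=\Omega(n/h)$ or $|B_{\rm iso}|=\Omega(n)$. The second event has probability $e^{-\Omega(n/h)}$ by Hoeffding's inequality. By Lemma~\ref{lem:upper}, these sets therefore have total weight at most $e^{W-\Omega(n/h)}$. This is negligible against~\eqref{eq:low}, since $n/h=h^{14}$ and $kb_H\le h^4$.

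\emph{Recovering the bisection.} Every bisection has $\cut(Y)\ge b_H$. So~\eqref{eq:low}, and~\eqref{eq:up} with $j=b_H$, give
\[
\log\sum_{I\in\cC(G)}\lambda^{|I|}=W-\kappa kb_H+O(h\log h).
\]
Both $h\log h$ and $N^{1/9}$ are $o(k)$. We can compute $x_\pm$, and hence $W$ and $\kappa$, to inverse polynomial accuracy by binary search. Thus an estimate $\widehat Z$ as in the theorem yields $b_H$ as the integer nearest to $(W-\log\widehat Z)/(\kappa k)$.

Likewise,~\eqref{eq:up} with $j=b_H+1$ shows that the bisections that are not minimum carry a fraction $e^{-\kappa k+O(h\log h)}=o(1)$ of the weight. So the phases of an approximate sample form a minimum bisection with probability at least $9/10-o(1)$.

In either case we compute $b_H$ in polynomial time with probability at least $2/3-o(1)$. Hence $\mathbf{NP}\subseteq\mathbf{BPP}$, and the usual search-to-decision argument gives $\mathbf{NP}=\mathbf{RP}$.
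\end{proof}

\section{Hardness for fixed slices}\label{sec:slice}

It remains to choose a fugacity for which the given slice has the form required by Theorem~\ref{thm:red}.

\begin{proof}[Proof of Theorem~\ref{thm:slice}]
For $\lambda>\lambda_c$ we have $x_+<\lambda$, so $p>\alpha_+>\alpha_-$. The points $\bal^+$, $\bal^-$, and $(p,p)$ are therefore not collinear. Let $w_+,w_-,w_0$ be the barycentric coordinates of $(\alpha_L,\alpha_R)$ with respect to them. They are continuous in $\lambda$ by Lemma~\ref{lem:phases}. Averaging the two coordinates gives
\[
w_0=\frac{\alpha-\alpha(\lambda)}{p-\alpha(\lambda)}.
\]
At $\lambda=\lambda(\alpha)$, the hypothesis says exactly that $(\alpha_L,\alpha_R)$ lies strictly between $\bal^+$ and $\bal^-$. So $w_+,w_->0$ and $w_0=0$ there. For a rational $\lambda$ slightly below $\lambda(\alpha)$, all three coordinates are positive.

Apply Theorem~\ref{thm:red} at this fugacity, with $\cC(G)=\cI_{\alpha_L,\alpha_R}(G)$. Every set in the slice has the same weight $\lambda^{\lfloor\alpha_LN\rfloor+\lfloor\alpha_RN\rfloor}$. So the conditioned measure is uniform, and the total weight is a known multiple of the size of the slice. An FPRAS or an efficient sampling scheme for the slice thus gives $\mathbf{NP}=\mathbf{RP}$.
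\end{proof}

\section*{Statement of AI use}

The proofs and text of this paper were produced by an AI system.

\end{document}
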